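\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Defn}[Thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\newcommand{\vf}{\varphi}
\newcommand{\To}{\longrightarrow}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bfseries Stability data and t-structures\\[1mm] on the projective line: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
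\end{center}

\begin{center}\parbox{105mm}{\small\hspace*{1em}
We give a short proof of the Gorodentsev--Kuleshov--Rudakov classification of t-stabilities and
bounded t-structures on $D^b(\Coh\PP^1)$. The analysis of destabilizing triangles is replaced by a
comparison of the slopes of two indecomposable sheaves.}\end{center}

\section{Introduction}

\noindent In \cite{GKR} A.~Gorodentsev, S.~Kuleshov and A.~Rudakov introduced t-stabilities, a
version of T.~Bridgeland's stability conditions \cite{BR} with no central charge and with slopes in
an arbitrary linearly ordered set. Their main result is a classification for $D^b(\Coh\PP^1)$:
every t-stability can be refined to a standard or an exceptional one, and the bounded t-structures
form an explicit list (\cite[Theorem 6.5, Corollary 6.7, Theorem 6.12]{GKR}).

The original proof determines all triangles $A\to X\to B$ in which $X$ is a line bundle or a
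skyscraper sheaf and $\Hom^{\le0}(A,B)=0$. This is done by writing a cone as an explicit complex and
examining its cohomology case by case. A second application of the result shows that the
Harder--Narasimhan filtration of $X$ has at most two quotients. General theorems on uniqueness and
regrouping of filtrations then finish the proof. S.~Okada \cite{OK} relies on the same lemma to
describe Bridgeland stabilities on $\PP^1$, and E.~Macr\`\i\ \cite[Lemma 4.2]{MA} studies the
destabilizing triangle in a similar way for Kronecker quivers. A different route is due to
D.~Stanley and A.-C.~van Roosmalen \cite{SR}. They obtain all t-structures, including the unbounded
ones, from a general correspondence between preaisles and sequences of narrow subcategories.
C.~Sun \cite{SU} treats weighted projective lines by means of recollements and tilting.

The point of this note is that the destabilizing triangle does not have to be found. If an
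indecomposable object is not semistable, we keep only one consequence and forget the object: there
are indecomposable semistable $A$ and $B$, with $A$ of larger slope, such that $\Hom^1(B,A)\ne0$.
The conditions $\Hom^{\le0}(A,B)=0\ne\Hom^1(B,A)$ alone force $A=\O(k+1)$ and $B=\O(k)[1]$, up to a
common shift. So both members of the exceptional pair are semistable from the outset. Every other
indecomposable sheaf has a shift $X$ with nonzero maps $A\to X$ and $X\to B$, and hence is not
semistable. We need no computation of cones, no uniqueness or regrouping of filtrations, and no
classification of subcategories of $\Coh\PP^1$.

The ingredients have predecessors. The first step is the argument by which Y.~Qiu
\cite[\S3.2]{QI} shows that all indecomposable objects are semistable for a stability condition of
global dimension at most one. One of the two cases of Lemma \ref{pair} is essentially Remark 6.9 of
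\cite{GKR}, which is used there after the cone has been computed. For Bridgeland stabilities the
alternative in Theorem \ref{main} appears in \cite[Theorem 1.2 and Corollary 3.2]{OK}. Our
contribution is to join the first two observations directly, which removes all the work between
them.

In Section \ref{DEF} we recall the definition and prove the one general lemma that we need.
Section \ref{LINE} deals with the projective line. We describe all t-stabilities in
Subsection \ref{ALL}, and read off the finest ones in Subsection \ref{FINEST} and the bounded
t-structures in Subsection \ref{TSTR}. We quote only textbook facts about sheaves on $\PP^1$ and the
usual description of a bounded t-structure by its core.

\section{Definition and two properties of HN-systems}\label{DEF}

\noindent Let $\T$ be a triangulated category, and write $\Hom^i(X,Y)=\Hom(X,Y[i])$. Subcategories
are strictly full and contain $0$. The smallest extension-closed subcategory containing a set $S$ of
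objects is denoted by $\LA S\RA$.

\begin{Defn}[\cite{GKR}]\label{def}
Let $\Phi$ be a linearly ordered set with an automorphism $\tau$ such that $\tau(\vf)\ge\vf$ for
all $\vf$. A t-stability on $\T$ is a family of nonzero\footnote{An index with $\Pi_\vf=0$ carries no
information, and we discard it.} extension-closed subcategories $\Pi_\vf$, $\vf\in\Phi$, such that
\begin{enumerate}
\item[\rm(1)] $\Pi_\vf[1]=\Pi_{\tau(\vf)}$;
\item[\rm(2)] $\Hom^{\le0}(\Pi_\psi,\Pi_\vf)=0$ for $\psi>\vf$;
\item[\rm(3)] every $X\ne0$ has an HN-system, that is, distinguished triangles
\[F^{i+1}X\To F^iX\To X_i\To F^{i+1}X[1],\qquad i=0,\dots,n,\]
with $F^0X=X$, \ $F^{n+1}X=0$, \ $0\ne X_i\in\Pi_{\vf_i}$ and $\vf_0<\dots<\vf_n$.
\end{enumerate}
\end{Defn}

A nonzero object $X\in\Pi_\vf$ is called semistable of slope $s(X)=\vf$. By (2) the slope is well
defined, and for semistable $X$ and $Y$
\begin{equation}\label{mono}
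\Hom(X,Y)\ne0\quad\Longrightarrow\quad s(X)\le s(Y).
\end{equation}
Both parts of the next lemma are known; compare \cite[Corollary 4.5]{GKR} and \cite[\S3.2]{QI}.

\begin{Lem}\label{general}
{\rm(a)} A nonzero direct summand of a semistable object is semistable of the same slope.

{\rm(b)} If some indecomposable object is not semistable, then there are semistable objects $A$, $B$
with $s(A)>s(B)$ and $\Hom^1(B,A)\ne0$.
\end{Lem}

\begin{proof}
Take an HN-system of an object $X\ne0$. Since $F^1X\in\LA X_1,\dots,X_n\RA$, we have
$\Hom^{-1}(F^1X,X_0)=0$, so $\Hom(X_0,X_0)$ embeds in $\Hom(X,X_0)$. For $i<n$ we have
$\Hom^{-1}(X_n,X_i)=0$, so $\Hom(X_n,F^{i+1}X)$ embeds in $\Hom(X_n,F^iX)$. As $F^nX\cong X_n$, we get
\[\Hom(X,X_0)\ne0,\qquad \Hom(X_n,F^iX)\ne0\quad(0\le i\le n).\]

(a) If $X$ is a summand of $Y\in\Pi_\vf$, there are therefore nonzero maps $X_n\to Y$ and $Y\to X_0$.
By \eqref{mono}, $\vf_n\le\vf\le\vf_0$. Hence $n=0$ and $X\in\Pi_\vf$.

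(b) If $X$ is indecomposable and not semistable, then $n>0$ and $F^1X\ne0$. The map $X_0\to F^1X[1]$
is nonzero, for otherwise $X\cong F^1X\oplus X_0$. Hence $\Hom^1(X_0,X_i)\ne0$ for some $i>0$. Take
$A=X_i$ and $B=X_0$.
\end{proof}

\section{Stability data for $D^b(\Coh\PP^1)$}\label{LINE}

\noindent From now on $\T=D^b(\Coh\PP^1)$, over any field, and a point means a closed point.

\subsection{Indecomposable objects}

A bounded complex of coherent sheaves on a smooth projective curve is isomorphic in the derived
category to the sum of its shifted cohomology sheaves. A coherent sheaf on $\PP^1$ is a finite sum of
line bundles $\O(n)$ and torsion sheaves $\O_{dx}=\O/\mathfrak m_x^d$, $d\ge1$. (See \cite{CK} for both
facts.) Thus every object of $\T$ is a finite sum of indecomposable objects, and these are the shifts
of $\O(n)$ and $\O_{dx}$.

Put $\mu(\O(n))=n$ and $\mu(\O_{dx})=\infty$, with $\infty+2=\infty$. For indecomposable sheaves $F$, $G$
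the groups $\Ext^i(F,G)$ vanish if $i\ne0,1$ or if the supports are disjoint. If the supports meet, then
\begin{equation}\label{table}
\begin{aligned}
\Hom(F,G)\ne0\quad&\Longleftrightarrow\quad\mu(F)\le\mu(G),\\
\Ext^1(G,F)\ne0\quad&\Longleftrightarrow\quad\mu(F)+2\le\mu(G).
\end{aligned}
\end{equation}
The first line is immediate. The second follows from it by Serre duality
$\Ext^1(G,F)\cong\Hom(F(2),G)^*$.

\begin{Lem}\label{pair}
Let $A,B\in\T$ be indecomposable, $\Hom^{\le0}(A,B)=0$ and $\Hom^1(B,A)\ne0$. Then
$A\cong\O(k+1)[j]$ and $B\cong\O(k)[j+1]$ for some $j,k\in\ZZ$.
\end{Lem}

\begin{proof}
After a shift, $A$ is a sheaf $G$. Since $\Hom^1(B,G)\ne0$, either $B=F$ or $B=F[1]$, where $F$ is a
sheaf whose support meets that of $G$. We apply \eqref{table}.

If $B=F$, then $\Ext^1(F,G)\ne0$. So $\mu(G)\le\mu(F)$ and $\Hom(A,B)\ne0$, a contradiction.

If $B=F[1]$, then $\Hom(G,F)=\Ext^1(G,F)=0$, that is, $\mu(F)<\mu(G)<\mu(F)+2$. So $\mu(F)$ is an
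integer $k$, and $\mu(G)=k+1$.
\end{proof}

\subsection{The set of all stability data}\label{ALL}

Let $(\Phi,\tau)$ be as in Definition \ref{def}. By a \emph{slope function} we mean a surjection
$s:\Sigma\to\Phi$, where $\Sigma$ is a shift-invariant set of isomorphism classes of indecomposable
objects, such that $s(X[1])=\tau(s(X))$. We single out two types of slope functions.
\begin{itemize}
\item[(S)] $\Sigma$ consists of all indecomposable objects, and for all $n,m,x,d$
\begin{equation}\label{S}
s(\O(n))\le s(\O(n+1))\le s(\O_x)=s(\O_{dx})\le s(\O(m)[1]).
\end{equation}
\item[(E)] $\Sigma$ consists of the shifts of $\O(k)$ and $\O(k+1)$ for one integer $k$, and
\begin{equation}\label{E}
s(\O(k)[1])<s(\O(k+1)).
\end{equation}
\end{itemize}

\begin{Thm}\label{main}
Every t-stability on $\T$ has the form $\Pi_\vf=\LA s^{-1}(\vf)\RA$, where $s$ is a slope function of
type {\rm(S)} or {\rm(E)}.
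\end{Thm}

\begin{proof}
Let $\Sigma$ be the set of indecomposable semistable objects, and let $s$ be their slope. By
Lemma \ref{general}(a), $\Pi_\vf=\LA s^{-1}(\vf)\RA$; in particular $s$ is surjective. If $\Sigma$
contains all indecomposable objects, then \eqref{S} follows by applying \eqref{mono} to nonzero maps
\[\O(n)\To\O(n+1)\To\O_x\rightleftarrows\O_{dx}\To\O(m)[1].\]

Otherwise take $A$ and $B$ as in Lemma \ref{general}(b). By Lemma \ref{general}(a) we may replace them
by suitable indecomposable summands. As $s(A)>s(B)$, we have $\Hom^{\le0}(A,B)=0$. Lemma \ref{pair} now
says that for some $k$ the sheaves $\O(k)$ and $\O(k+1)$ are semistable and satisfy \eqref{E}.

Let $F$ be any other indecomposable sheaf. Put $X=F$ if $\mu(F)\ge k+2$, and $X=F[1]$ if $\mu(F)\le k-1$.
In both cases \eqref{table} gives
\[\Hom(\O(k+1),X)\ne0,\qquad\Hom(X,\O(k)[1])\ne0.\]
If $X$ were semistable, \eqref{mono} would contradict \eqref{E}. So $s$ is of type (E).
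\end{proof}

It remains to see that all these slope functions occur. This is a routine check, which uses the same
resolutions as the construction of exceptional t-stabilities in \cite{GKR}. Note first that in type (S)
\begin{equation}\label{next}
s(F)\le s(G[1])\quad\text{for all indecomposable sheaves }F,\ G,
\end{equation}
because $s(F)\le s(\O(m)[1])\le s(G[1])$ for any integer $m\le\mu(G)$.

\begin{Prop}\label{exist}
For every slope function of type {\rm(S)} or {\rm(E)} the subcategories $\Pi_\vf=\LA s^{-1}(\vf)\RA$ form a
t-stability.
\end{Prop}

\begin{proof}
Axiom (1) is clear. Vanishing of $\Hom$ passes to extensions, and $s(X[i])\ge s(X)$ for $i\ge0$. So for
(2) it is enough to check \eqref{mono} on $\Sigma$. In type (S) it follows from \eqref{table},
\eqref{S} and \eqref{next}. In type (E) the only nonzero maps between distinct objects of $\Sigma$ are the
shifts of maps $\O(k)\to\O(k+1)$, and $s(\O(k))\le s(\O(k)[1])<s(\O(k+1))$.

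HN-systems of $X$ and $Y$ give one of $X\oplus Y$: insert zero quotients until the two lists of slopes
agree, and add the triangles. So it suffices to check (3) for one shift of each indecomposable sheaf.
In type (S) there is nothing to check. In type (E) we twist so that $k=-1$.

An indecomposable sheaf $F$ with $\mu(F)\ge1$ is globally generated. The kernel of
$H^0(F)\otimes\O\to F$ has no cohomology, so it is a sum of copies of $\O(-1)$. This gives an exact
sequence $0\to\O(-1)^a\to\O^b\to F\to0$. When $F=\O(n)$, dualizing it and twisting by $\O(-1)$ gives
$0\to\O(-1-n)\to\O(-1)^b\to\O^a\to0$. We obtain distinguished triangles
\begin{equation}\label{res}
\begin{aligned}
&\O^b\To F\To\O(-1)^a[1]&&(\mu(F)\ge1),\\
&\O^a\To\O(-1-n)[1]\To\O(-1)^b[1]\qquad&&(n\ge1).
\end{aligned}
\end{equation}
By \eqref{E} these are the required HN-systems.
\end{proof}

\subsection{Standard and exceptional t-stabilities}\label{FINEST}

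A t-stability $(\Psi,\{P_\psi\})$ is \emph{finer} than $(\Phi,\{\Pi_\vf\})$, and the latter is
\emph{weaker}, if there is a non-decreasing\footnote{In \cite[Definition 5.3]{GKR} this condition is
printed as $\psi'>\psi''\Leftrightarrow r(\psi')\ge r(\psi'')$. Only ``$\Rightarrow$'' can be meant, as
the case $\psi'=\psi''$ shows.} surjection $r:\Psi\to\Phi$ which commutes with $\tau$ and satisfies
$\Pi_\vf=\LA P_\psi\mid r(\psi)=\vf\RA$. If $r$ is bijective, we identify the two t-stabilities. A
t-stability is \emph{finest} if no other one is finer.

We recall the two families of \cite{GKR}. In both, the slope set is a set $\M$ of objects,
$\tau(X)=X[1]$, and the semistable subcategory indexed by $X\in\M$ is $\LA X\RA$.
\begin{itemize}
\item \emph{Standard.} Choose a linear order on the points of $\PP^1$. The set $\M$ consists of all
$\O(n)[i]$ and $\O_x[i]$, ordered first by $i$. For fixed $i$ the line bundles come first, in the order
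of their degrees, and then the points in the chosen order.
\item \emph{Exceptional.} Choose $k\in\ZZ$ and $p\in\{0,1,\dots,\infty\}$. The set $\M$ consists of all
$\O(k)[i]$ and $\O(k+1)[j]$. The shifts of each bundle are ordered naturally, and
$\O(k)[i]<\O(k+1)[j]$ if and only if $i-j\le p+1$.
\end{itemize}
These are t-stabilities by Proposition \ref{exist}.

\begin{Thm}\label{finest}
Every t-stability on $D^b(\Coh\PP^1)$ is weaker than a standard or an exceptional one. The finest
t-stabilities are precisely the standard and the exceptional ones.
\end{Thm}

\begin{proof}
Let $s$ be the slope function given by Theorem \ref{main}. We choose $\M$ so that $r=s|_{\M}$ is
non-decreasing. In type (S), order the points by the value of $s(\O_x)$, and order the points with a
given value arbitrarily. The corresponding standard $\M$ works by \eqref{S} and \eqref{next}. In type (E),
take the exceptional $\M$ with the same $k$ and
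\[p+1=\sup\{\,i\mid s(\O(k)[i])<s(\O(k+1))\,\};\]
here $p\ge0$ by \eqref{E}. In both cases $r$ commutes with $\tau$. Since $\O_{dx}\in\LA\O_x\RA$, we have
$\Pi_\vf=\LA r^{-1}(\vf)\RA$, and $r$ is surjective. This proves the first statement, and shows that a
finest t-stability is standard or exceptional.

Conversely, let $\M$ be standard or exceptional and $X\in\M$. Up to a shift, $\LA X\RA$ consists of the
sums of copies of one line bundle, or of the sheaves supported at one point. Any two of its nonzero
objects admit nonzero maps in both directions. By \eqref{mono}, every refinement $r:\Psi\to\M$ is
therefore injective, so $\M$ is finest.
\end{proof}

\subsection{Classification of bounded t-structures}\label{TSTR}

A bounded t-structure is determined by its core $\HH$, which is extension-closed:
$D^{\le0}=\LA\HH[i]\mid i\ge0\RA$ and $D^{\ge0}=\LA\HH[i]\mid i\le0\RA$. An additive subcategory $\HH$ is
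the core of a bounded t-structure if and only if the subcategories $\Pi_i=\HH[i]$, $i\in\ZZ$, satisfy (2)
and (3) of Definition \ref{def} (\cite[Lemma 3.2]{BR}). Thus the cores are exactly the subcategories
$\Pi_0$ of t-stabilities with $\Phi=\ZZ$ and $\tau(i)=i+1$.

For an arbitrary set $P$ of points of $\PP^1$ and for an integer $m\ge1$ put
\begin{align*}
\HH_P&=\LA\,\O_x,\ x\in P;\quad\O_y[1],\ y\notin P;\quad\O(n)[1],\ n\in\ZZ\,\RA,\\
\K_m&=\LA\,\O,\ \O(-1)[m]\,\RA.
\end{align*}
The triangles \eqref{res} show that
\begin{equation}\label{K1}
\K_1=\LA\,\O(n),\ n\ge0;\quad\O_x,\ x\in\PP^1;\quad\O(n)[1],\ n<0\,\RA.
\end{equation}

\begin{Thm}\label{tstr}
Up to shifts and twists by line bundles, the cores of the bounded t-structures on $D^b(\Coh\PP^1)$ are
precisely the subcategories $\HH_P$, $P\subset\PP^1$, and $\K_m$, $m\ge1$.
\end{Thm}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{exist}, the cores are the subcategories $\LA s^{-1}(0)\RA$,
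where $s$ is an integer-valued slope function of type (S) or (E) with $s(X[1])=s(X)+1$. Shifting the core
adds a constant to $s$.

In type (E), twist and shift so that $k=-1$ and $s(\O)=0$. Write $s(\O(-1))=-m$. Then \eqref{E} means
exactly that $m\ge2$, and the core is $\K_m$.

In type (S), the values of $s$ on indecomposable sheaves differ by at most $1$, by \eqref{next}. By
\eqref{S} the least value is attained on a line bundle. Shift so that it equals $-1$; all the values are
then $-1$ or $0$. If every line bundle has slope $-1$, then \eqref{S} allows $P=\{x\mid s(\O_x)=0\}$ to be
arbitrary, and the core is $\HH_P$. Otherwise \eqref{S} means that, after a twist, $s(\O(n))=-1$ for $n<0$
and $s=0$ on all other indecomposable sheaves. By \eqref{K1} the core is $\K_1$.
\end{proof}

This is the list of \cite[Theorem 6.12]{GKR}. The t-structures denoted there by $\mathcal A$,
$\mathcal B$, $\mathcal C$ and $\mathcal D(P)$ have cores $\HH_\varnothing[-1]=\Coh\PP^1$, $\K_1$,
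$\HH_{\PP^1}$ and $\HH_P$ respectively. The t-structures $\mathcal E(p)$ and $\mathcal F(p)$, $p\ge0$, have
cores $\LA\O[p],\O(1)[-2]\RA$ and $\LA\O[p],\O(1)[-1]\RA$, which become $\K_{p+2}$ and $\K_{p+1}$ after a
twist and a shift.

\end{document}
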